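# A short proof of Weyl's theorem on unitary orbits in C\*-algebras of stable rank one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacelon, Strung and Toms proved that, in a simple, separable, exact, $\mathcal Z$-stable C\*-algebra of stable rank one, the distance $d_U$ between the unitary orbits of two positive elements with spectrum $[0,1]$ equals their Cuntz distance $d_W$. Their proof uses classification theory. We give a short elementary proof that assumes only stable rank one and places no restriction on spectra. The unitaries are explicit: for a generic invertible element $g$, the unitary part of $e^{na}ge^{nb}$ is asymptotically optimal as $n\to\infty$.

## 1. Introduction

Let $A$ be a C\*-algebra with minimal unitisation $\tilde A$. It has *stable rank one* if the invertible elements are dense in $\tilde A$. For positive elements $x,y$, write $x\precsim y$ if $v_k^*yv_k\to x$ for some sequence $(v_k)$. For $a,b\in A_+$, put

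$$d_U(a,b)=\inf\{\|a-ubu^*\| : u\in\tilde A \text{ unitary}\},$$

and let $d_W(a,b)$ be the infimum of the numbers $r>0$ such that

$$(a-t-r)_+\precsim(b-t)_+\quad\text{and}\quad(b-t-r)_+\precsim(a-t)_+ \tag{1}$$

for all $t>0$.

### Previous results

For matrices, $d_W$ is the optimal matching distance between eigenvalues, and the equality $d_U=d_W$ is Weyl's theorem [W]. For algebras of stable rank one, Ciuperca and Elliott [CE] proved that $d_W\le d_U\le 8d_W$. Robert and Santiago [RS] improved the constant to $4$. Cheong obtained equality for unital one-dimensional NCCW complexes (see [JST, Remark 3.3]).

The main theorem of Jacelon, Strung and Toms [JST, Theorem 4.1] states that $d_U(a,b)=d_W(a,b)$ when $A$ is simple, separable, exact, $\mathcal Z$-stable and of stable rank one, and $\sigma(a)=\sigma(b)=[0,1]$. They first prove equality for Razak blocks by continuous approximate diagonalisation. They then transfer it to $A$ using:

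- the computation of the invariants $\mathrm{Cu}(A)$ and $\mathrm{Cu}^\sim(A)$;
- inductive limits of Razak blocks with prescribed traces;
- Robert's classification of homomorphisms [Rob];
- existence and uniqueness theorems for homomorphisms from $C_0(0,1]$.

The later treatments [JSV, J1] also use classification. Direct arguments are known for certain algebras of real rank zero [HL, S]. The introduction of [J2] gives a recent overview of both approaches.

### What is new

**Theorem.** *Let $A$ be any C\*-algebra of stable rank one and let $a,b\in A_+$. Then*

$$d_U(a,b)=d_W(a,b).$$

*More precisely, for all $g$ in a dense $G_\delta$ set of invertible elements of $\tilde A$, the unitaries*

$$w_n=x_n|x_n|^{-1},\qquad x_n=e^{na}ge^{nb}, \tag{2}$$

*satisfy $\|a-w_nbw_n^*\|\to d_W(a,b)$ as $n\to\infty$.*

This contains [JST, Theorem 4.1] and removes its assumptions of simplicity, separability, exactness, $\mathcal Z$-stability and full spectrum. To my knowledge, both the equality in this generality and the proof are new.

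The proof, given in Section 2, has two steps. Density of the invertible elements lets us put $a$ and $b$ in general position (Lemma 1). An integral formula then shows that, in general position, the unitaries (2) work (Lemma 2). Beyond functional calculus, we use only Baire's theorem and operator monotonicity of the logarithm. None of the results described above is used, not even the implication $d_W=0\Rightarrow d_U=0$.

Section 3 deduces the tracial form of the result, [JST, Theorem 5.2].

### Sources of the ideas

Formula (2) is suggested by the power method of numerical linear algebra, which sorts eigenspaces when started in general position. For matrices, the large-power behaviour of such products is studied by Audenaert and Hiai [AH]. Comparing high powers and then applying an operator monotone function is familiar from Olson's work on the spectral order [O]. Lemma 1 is a variant of the elimination argument showing that stable rank one passes to corners. The easy inequality $d_W\le d_U$ is proved essentially as in [RS, Lemma 1].

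## 2. Proof of the theorem

We write $x>0$ to mean that $x$ is positive and invertible. We use the following elementary facts about positive elements (see [R1, Section 2]): the relation $\precsim$ is transitive, the set $\{x:x\precsim y\}$ is closed, $x\le y$ implies $x\precsim y$, and $x\precsim x^3$.

Put $B=\tilde A$. For elements of $A_+$, the relation $\precsim$ is the same in $A$, in $B$ and in $A\otimes\mathcal K$. To see this, multiply the $v_k$ by an approximate unit of $A$, or compress them to the corner $A$.

If $a,b\in A_+$ satisfy (1) for all $t>0$, then they satisfy it in $B$ for all real $t$. The case $t=0$ follows by taking a limit, and for $t<0$ the right-hand sides are invertible. **From now on we therefore define $d_W$ by requiring (1) in $B$ for all $t\in\mathbb R$.** With this definition, the proof applies to arbitrary self-adjoint $a,b\in B$.

### General position

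**Lemma 1.** *Let $B$ be a unital C\*-algebra whose invertible elements are dense, and let $p,q\in B_+$. If the open set*

$$G=\{g\in B: g^*pg+q>0\}$$

*is nonempty, then it is dense.*

*Proof.* Fix $v\in G$ and put $k=v^*pv+q$. Let $x\in B$. There are arbitrarily small $d\in B$ for which $k^{-1}(v^*px+q)+d$ is invertible. Multiplying on the left by $k$, we see that

$$v^*p(x+vd)+q(1+d)$$

is invertible. Take $\|d\|<1$ and put $g=(x+vd)(1+d)^{-1}$. Then $z=v^*pg+q$ is invertible, so for some constant $C$,

$$0<z^*z\le 2(g^*pvv^*pg+q^2)\le C(g^*pg+q).$$

Thus $g\in G$, and $g\to x$ as $d\to0$. ∎

### The polar decomposition

**Lemma 2.** *Let $a,b$ be self-adjoint elements of a unital C\*-algebra, let $r>0$, and let $g$ be an invertible element such that*

$$g^*(a-t)_+g+(t+r-b)_+>0\qquad\text{for all }t\in\mathbb R. \tag{3}$$

*Then there is a constant $C>0$ such that the unitaries (2) satisfy*

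$$w_nbw_n^*\le a+r+\frac{\log(Cn)}{n}\qquad\text{for all }n\ge1.$$

*Proof.* Fix $n$, write $x=x_n$ and $w=w_n$, and put

$$S_t=g^*e^{2n(a-t)}g+e^{2n(t+r-b)}=e^{-nb}\bigl(e^{-2nt}|x|^2+e^{2n(t+r)}\bigr)e^{-nb}.$$

For a real number $\lambda>0$, the substitution $s=e^{2nt}$ gives

$$\int_{\mathbb R}\frac{dt}{e^{-2nt}\lambda^2+e^{2n(t+r)}}=\frac1{2n}\int_0^\infty\frac{ds}{\lambda^2+e^{2nr}s^2}=\frac{\pi}{4n\,e^{nr}\lambda}.$$

The convergence is uniform for $\lambda$ in the spectrum of $|x|$, so we may substitute $|x|$ for $\lambda$. Since $w=e^{na}ge^{nb}|x|^{-1}$, we obtain

$$y:=e^{-na}we^{nb}=g\,e^{nb}|x|^{-1}e^{nb}=\frac{4n}{\pi}\,e^{nr}\,g\int_{\mathbb R}S_t^{-1}\,dt. \tag{4}$$

We claim that the last integral is bounded independently of $n$. Let $f(s)=s_++(s_+)^2$. Then $e^{2ns}\ge f(s)$ for all real $s$, so

$$S_t\ge R_t:=g^*f(a-t)g+f(t+r-b).$$

The element $R_t$ does not depend on $n$, is continuous in $t$, and is invertible by (3). Moreover,

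$$R_t\ge(t-\|b\|)^2\ \text{ for }t>\|b\|,\qquad R_t\ge(t+\|a\|)^2g^*g\ \text{ for }t<-\|a\|.$$

Hence $\int\|S_t^{-1}\|\,dt\le\int\|R_t^{-1}\|\,dt<\infty$, which proves the claim.

By (4), $\|y\|\le Cne^{nr}$ with $C$ independent of $n$. Therefore

$$e^{2n\,wbw^*}=e^{na}\,yy^*\,e^{na}\le (Cn)^2e^{2n(a+r)}.$$

Apply the operator monotone function $\frac1{2n}\log$ to both sides. ∎

### Conclusion of the proof

Put $\rho=d_W(a,b)$.

*Choice of $g$.* Let $s,s'$ be rational numbers with $s'-s>\rho$. By the definition of $\rho$, there is $\ell<s'-s$ such that

$$(b-s-\ell)_+\precsim(a-s)_+.$$

Since $s+\ell<s'$, functional calculus gives $(b-s-\ell)_++(s'-b)_+>0$. The first summand is a limit of elements $v^*(a-s)_+v$, so $v^*(a-s)_+v+(s'-b)_+>0$ for some $v\in B$. The same argument applies with $a$ and $b$ interchanged.

By Lemma 1, and because $g\mapsto g^*$ is a homeomorphism, each of the conditions

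$$g^*(a-s)_+g+(s'-b)_+>0,\qquad g(b-s)_+g^*+(s'-a)_+>0 \tag{5}$$

defines a dense open subset of $B$. The invertible elements also form a dense open set. By Baire's theorem, the invertible $g$ that satisfy (5) for all such pairs $(s,s')$ form a dense $G_\delta$ set. Fix any $g$ in this set.

*Upper bound.* Let $r>\rho$. For any real $t$, choose rationals $t<s<s'<t+r$ with $s'-s>\rho$. Replacing $(s,s')$ by $(t,t+r)$ can only increase the expressions in (5). So Lemma 2 applies both to $(a,b,g)$ and to $(b,a,g^*)$. The unitary part of $e^{nb}g^*e^{na}=x_n^*$ is $w_n^*$. Hence there are real numbers $\varepsilon_n\to0$ such that

$$w_nbw_n^*\le a+r+\varepsilon_n,\qquad w_n^*aw_n\le b+r+\varepsilon_n.$$

Together these say that $\|a-w_nbw_n^*\|\le r+\varepsilon_n$. Since $r>\rho$ was arbitrary,

$$\limsup_{n\to\infty}\|a-w_nbw_n^*\|\le\rho. \tag{6}$$

*Lower bound.* Suppose that $u$ is unitary and $\|a-ubu^*\|<r$. Let $t\in\mathbb R$ and $h=(a-t-r)_+$. Since $a-t-r\le u(b-t)_+u^*$, we have

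$$h\precsim h^3=h(a-t-r)h\le hu(b-t)_+u^*h\precsim(b-t)_+.$$

By symmetry, both relations in (1) hold. Thus $\rho\le d_U(a,b)\le\|a-w_nbw_n^*\|$ for every $n$. Together with (6), this proves the theorem. ∎

## 3. The tracial formula

Let $A$ be unital. For a tracial state $\tau$ and a self-adjoint element $a$, let $\mu_{\tau,a}$ be the spectral probability measure of $a$, regarded as a measure on $\mathbb R$. For $U\subseteq\mathbb R$, put $U_r=\{t:\operatorname{dist}(t,U)<r\}$. Let $d_P(a,b)$ be the infimum of the numbers $r>0$ such that

$$\mu_{\tau,a}(U)\le\mu_{\tau,b}(U_r)\quad\text{and}\quad\mu_{\tau,b}(U)\le\mu_{\tau,a}(U_r) \tag{7}$$

for all tracial states $\tau$ and all Borel sets $U$.

**Corollary.** *Let $A$ be unital, simple, exact, stably finite and $\mathcal Z$-stable. If $a,b\in A$ are self-adjoint with connected spectra, then*

$$d_U(a,b)=d_W(a,b)=d_P(a,b).$$

*If $\sigma(a)=\sigma(b)=[0,1]$, the value of $d_P$ is unchanged when (7) is required only for relatively open sets $U\subseteq(0,1]$, as in [JST].*

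For this corollary only, we use three standard facts about such an algebra $A$.

1. It has stable rank one [R2, Theorem 6.7].
2. It has a tracial state [H]. Every tracial state is faithful, by simplicity.
3. It has strict comparison [R2, Corollary 4.6]: if $x,y\in A_+$ and $d_\tau(x)<d_\tau(y)$ for every tracial state $\tau$, then $x\precsim y$. Here $d_\tau(x)=\mu_{\tau,x}((0,\infty))$.

*Proof.* By fact 1 and Section 2, $d_U=d_W$. It remains to prove $d_W\le d_P\le d_U$. For spectrum $[0,1]$ these inequalities are due to Cheong (see [JST, Lemma 5.1]). We include a proof.

*The inequality $d_P\le d_U$.* Spectral measures are invariant under unitary conjugation. So it suffices to prove (7) when $\|a-b\|<r$, and by symmetry we need only its first half. We may assume that $U\subseteq\sigma(a)$.

Let $J=(m-\ell,m+\ell)$ be a component of $U_r$. Then $U\cap J\subseteq I:=[m-\ell+r,\,m+\ell-r]$. In the von Neumann algebra generated by the GNS representation of $\tau$, put $P=\chi_I(a)$ and $Q=\chi_J(b)$. A unit vector $\xi$ in the range of $P\wedge(1-Q)$ would satisfy

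$$\|(a-m)\xi\|\le\ell-r\quad\text{and}\quad\|(b-m)\xi\|\ge\ell,$$

contradicting $\|a-b\|<r$. Thus $P\wedge(1-Q)=0$, so $P$ is Murray–von Neumann subequivalent to $Q$. Hence $\mu_{\tau,a}(U\cap J)\le\mu_{\tau,b}(J)$. Summing over the components $J$ gives the first half of (7).

*The inequality $d_W\le d_P$.* Suppose that $r$ satisfies (7). Let $t\in\mathbb R$ and $\varepsilon>0$, and put $s=t+r+\varepsilon$. Taking $U=(s,\infty)\cap\sigma(a)$ gives, for every $\tau$,

$$\mu_{\tau,a}((s,\infty))\le\mu_{\tau,b}((t+\varepsilon,\infty))\le d_\tau((b-t)_+). \tag{8}$$

We claim that $(a-s-\varepsilon)_+\precsim(b-t)_+$. Since $\sigma(a)$ is connected, there are three cases.

- If $\sigma(a)\subseteq(-\infty,s]$, then $(a-s-\varepsilon)_+=0$.
- If $\sigma(a)\subseteq[s+\varepsilon,\infty)$, then (8) and faithfulness give $b\ge t+\varepsilon$. So $(b-t)_+$ is invertible.
- If $\sigma(a)$ meets $(s,s+\varepsilon)$, then faithfulness gives $d_\tau((a-s-\varepsilon)_+)<\mu_{\tau,a}((s,\infty))$ for every $\tau$. Now apply (8) and strict comparison.

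This proves the claim. By symmetry, $d_W(a,b)\le r+2\varepsilon$, and hence $d_W\le d_P$.

Finally, if both spectra are $[0,1]$, only $t>0$ needs to be considered. The sets $U$ used to obtain (8) are then relatively open in $(0,1]$. So the restricted version of $d_P$ also lies between $d_W$ and $d_U$. ∎

## References

[AH] K. M. R. Audenaert and F. Hiai, *Reciprocal Lie–Trotter formula*, Linear Multilinear Algebra 64 (2016); arXiv:1412.7905.

[CE] A. Ciuperca and G. A. Elliott, *A remark on invariants for C\*-algebras of stable rank one*, Int. Math. Res. Not. (2008); arXiv:0707.2220.

[H] U. Haagerup, *Quasitraces on exact C\*-algebras are traces*, C. R. Math. Acad. Sci. Soc. R. Can. 36 (2014), 67–92.

[HL] S. Hu and H. Lin, *Distance between unitary orbits of normal elements in simple C\*-algebras of real rank zero*, J. Funct. Anal. 269 (2015); arXiv:1403.0927.

[J1] B. Jacelon, *Applications of C\*-classification*, arXiv:2403.07993.

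[J2] B. Jacelon, *A C\*-algebraic Hoffman–Wielandt theorem*, arXiv:2605.22585.

[JST] B. Jacelon, K. R. Strung and A. S. Toms, *Unitary orbits of self-adjoint operators in simple $\mathcal Z$-stable C\*-algebras*, J. Funct. Anal. 269 (2015), 3304–3315; arXiv:1502.05272.

[JSV] B. Jacelon, K. R. Strung and A. Vignati, *Optimal transport and unitary orbits in C\*-algebras*, J. Funct. Anal. 281 (2021), 109068; arXiv:1808.03181.

[O] M. P. Olson, *The selfadjoint operators of a von Neumann algebra form a conditionally complete lattice*, Proc. Amer. Math. Soc. 28 (1971), 537–544.

[Rob] L. Robert, *Classification of inductive limits of 1-dimensional NCCW complexes*, Adv. Math. 231 (2012), 2802–2836.

[RS] L. Robert and L. Santiago, *Classification of C\*-homomorphisms from $C_0(0,1]$ to a C\*-algebra*, J. Funct. Anal. 258 (2010), 869–892; arXiv:0905.0680.

[R1] M. Rørdam, *On the structure of simple C\*-algebras tensored with a UHF-algebra, II*, J. Funct. Anal. 107 (1992), 255–269.

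[R2] M. Rørdam, *The stable and the real rank of $\mathcal Z$-absorbing C\*-algebras*, Internat. J. Math. 15 (2004), 1065–1084; arXiv:math/0408020.

[S] P. Skoufranis, *Closed convex hulls of unitary orbits in C\*-algebras of real rank zero*, J. Funct. Anal. 270 (2016); arXiv:1504.04825.

[W] H. Weyl, *Das asymptotische Verteilungsgesetz der Eigenwerte linearer partieller Differentialgleichungen*, Math. Ann. 71 (1912), 441–479.
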